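# A short proof of the decomposition theorem for first-order tree-to-tree functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk and Doumane showed that the first-order tree-to-tree transductions are exactly the functions built from certain prime functions by composition and lifting. We give a short proof. It rests on a normal form: the output of a first-order transduction is the value of an expression over one-hole contexts, and this expression can be produced top-down from the input. The proof uses no transducer model and no λ-calculus. The only theorem it imports is the classical characterisation of first-order logic on words.

## 1. Introduction

This paper gives a new proof of the main theorem of Bojańczyk and Doumane [2], which says that a tree-to-tree function is a first-order transduction if and only if it is *derivable* from a list of prime functions. The important primes are factorisation, pre-order traversal, and an operation called monotone unfolding. The difficult implication is that transductions are derivable.

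**The earlier proof.** The only proof that we know of is the one in [2]. It compiles a transduction into a register transducer, makes the registers unary, and encodes their updates as tuples of λ-terms. After unfolding, these λ-terms must be normalised. This requires a first-order definition of typability, a factorisation into "thin" λ-terms, and an analysis of β-reduction on those. Relabellings are handled by citing Schlingloff's theorem on temporal logic for trees [10].

**Two steps instead.** Call a transduction *top-down* if its output nodes can be assigned to input nodes definably, boundedly many to each, and in a way that preserves the ancestor order. Such a transduction is essentially a relabelling followed by an unfolding. The unfolding is monotone for free, because we list the pending output nodes in pre-order (Section 5).

An arbitrary transduction is then reduced to a top-down one (Section 6). We cut the output into paths, and bracket each path according to where its nodes come from in the input. The resulting expression is a top-down function of the input. Evaluating it amounts to forgetting the brackets, which is what pre-order traversal does.

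**Related work.** Several ingredients come from [2]: the bound on crossing edges (Lemma 5.2), the use of factorisations for temporal operators, the use of pre-order for concatenation, and the plan of the converse implication. Splitting a transduction into a top-down phase and an evaluation phase is classical for macro tree transducers [5]. Alur and D'Antoni [1] showed that registers with one hole suffice for monadic second-order transductions. Path decompositions are familiar from data structures [12], and our bracketing is a Cartesian tree [13]. What we add is the rule for choosing the paths, and the observation that with this rule the Cartesian trees form a top-down first-order transduction.

Lemma 4.5 is in essence Schlingloff's theorem. We include a short proof from the word case. It combines a reduction to paths in the style of Hafer and Thomas [6] with the old device of ordering merging runs by age, as used for instance in [9].

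**A correction.** One prime function of [2], the exchange of the coordinates of a pair, must be read as carrying the ports along. Otherwise the easy implication is false (Remark 3.3). Our proof of the difficult implication never uses this prime, so it is valid under either reading.

## 2. Trees and tree-to-tree functions

In a *ranked set*, each element has an arity $n\ge 0$ and has *ports* $1,\dots,n$. Trees over a ranked set are finite and ordered, and the number of children of a node is the arity of its label. A tree over a finite alphabet is viewed as a model, with the ancestor order, a predicate for each label, and predicates $\mathrm{child}_i$ for "is an $i$-th child". We write $x\le y$ if $x$ is an ancestor of $y$ or equal to it, $x\wedge y$ for the closest common ancestor (the *meet*), and $t_x$ for the subtree of $t$ at $x$. Pre-order is first-order definable, and so is the meet of a definable set.

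**Definition 2.1.** A *first-order transduction* is a composition of tree-to-tree functions of two kinds:

1. *$k$-copying*, which puts a chain of $k-1$ fresh unary nodes above each node;
2. *non-copying transductions*, in which first-order formulas on the input select the output nodes among the input nodes and define the output relations.

We use the following equivalent form. In an *interpretation*, the output universe is a subset of (input universe) $\times\{1,\dots,k\}$. This subset and the output relations are given by first-order formulas, one for each choice of copy numbers. The first coordinate of an output element is its *origin*.

Interpretations compose, by substituting formulas, and they include both kinds of functions above. Conversely, a tree-to-tree interpretation is $k$-copying followed by a non-copying transduction. So the two notions agree.

We also allow partial transductions, whose formulas are only required to work on some given set of inputs. Throughout, *definable* means first-order definable by formulas that do not depend on the input, and *bounded* means bounded independently of the input.

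The *$r$-type* of a model, possibly with distinguished elements, is the set of formulas of quantifier rank at most $r$ that it satisfies. There are finitely many $r$-types, each is definable, and their equality is characterised by the $r$-round Ehrenfeucht–Fraïssé game. Beyond these basics, we use one known result.

**Theorem 2.2** (Schützenberger [11], McNaughton and Papert [8], Kamp [7]; see [4]). *For a language $L$ of nonempty finite words, the following are equivalent:*

1. *$L$ is definable in first-order logic with order;*
2. *$L$ is recognised by a finite monoid that is aperiodic, i.e. satisfies $m^n=m^{n+1}$ for some $n$ and all $m$;*
3. *there is a formula built from letter tests, Boolean operations and the strict operator "since", which holds in the last position of exactly the words in $L$.*

## 3. Derivable functions

This section recalls the definitions of [2] and states the theorem.

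### 3.1 Datatypes

The *datatypes* are the finite ranked sets, the set $\bot$ with one element of each arity, and the ranked sets obtained from these by the following constructors.

- **Terms** $\mathsf T\Sigma$. A term is a tree in which some leaves are replaced by ports $\square$, numbered from left to right. Ports do not count as nodes, and $\square$ itself is a term. The trees are the terms of arity zero.
- **Coproducts** $\Sigma+\Gamma$ and **products** $\Sigma\times\Gamma$. The ports of $(a,b)$ are those of $a$ followed by those of $b$.
- **Folds** $\mathsf F_k\Sigma$, for $k\ge1$. An element of arity $n$ is written $a/f$, where $a\in\Sigma$ and $f$ is an injection from the ports of $a$ to $\{1,\dots,n\}\times\{1,\dots,k\}$.

### 3.2 Derivable functions

**Definition 3.1.** The *derivable* functions form the least class of arity-preserving functions between datatypes that is closed under composition and the liftings $f+g$, $f\times g$, $\mathsf Tf$, $\mathsf F_kf$, and that contains the following *prime* functions.

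- The function $\Sigma\to\bot$, and all arity-preserving functions with finite domain.
- The units $\Sigma\to\mathsf T\Sigma$ and $\Sigma\to\mathsf F_1\Sigma$. The flattenings $\mathsf{TT}\Sigma\to\mathsf T\Sigma$, which substitutes terms for nodes, and $\mathsf F_k\mathsf F_l\Sigma\to\mathsf F_{kl}\Sigma$, which composes the injections.
- For finite $\Sigma$, the two directions, *decompose* and *compose*, of the bijection
$$\mathsf T\Sigma\;\cong\;\{\square\}+\coprod_{a\in\Sigma}(\mathsf T\Sigma)^{\text{arity of }a}.$$
- *Fold removal* $\mathsf F_k\Sigma\to\Sigma+\bot$, which maps $a/f$ to $a$ in arity zero and is undefined otherwise.
- The injections $\Sigma_i\to\Sigma_1+\Sigma_2$, the map $\Sigma+\Sigma\to\Sigma$, associativity and commutativity of $+$ and $\times$ (see Remark 3.3), and distributivity $(\Sigma_1+\Sigma_2)\times\Gamma\to\Sigma_1\times\Gamma+\Sigma_2\times\Gamma$.
- The factorisations, pre-order and monotone unfolding, described in Section 3.3.

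A tree-to-tree function, possibly partial, is *derivable* if it agrees on its domain with a derivable function $\mathsf T\Sigma\to\mathsf T\Gamma+\bot$.

**Theorem 3.2.** *A tree-to-tree function is a first-order transduction if and only if it is derivable.*

The left-to-right implication is proved in Sections 4–6. The converse is an induction on derivations, given in Appendix A.

**Remark 3.3.** In [2], commutativity of the product is printed with type $\Sigma\times\Gamma\to\Gamma\times\Sigma$. We read it with type $\Sigma\times\Gamma\to\mathsf F_1(\Gamma\times\Sigma)$, where the fold gives every port its old number, as [2] does for pre-order.

Such a reading is necessary. Take a tree $c(l,r)$, where $l$ has $m$ leaves, all labelled $0$, and $r$ has $n$ leaves, all labelled $1$. Factorise it into its inner part and its leaves. Exchange the two subterms of the inner part, using decompose, the printed commutativity and compose. Then flatten. The two shapes have been exchanged, but the leaves still read $0^m1^n$. So the output has only $0$ on the left and only $1$ on the right exactly when $m=n$. This property of the input is not first-order, so the function is not a first-order transduction.

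### 3.3 The three main primes

**Factorisations.** The functions $\mathrm{fact}_\uparrow,\mathrm{fact}_\downarrow:\mathsf T(\Sigma_1+\Sigma_2)\to\mathsf T(\mathsf T\Sigma_1+\mathsf T\Sigma_2)$ cut a term into factors. The *kind* of a node is the summand that contains its label. For $\mathrm{fact}_\uparrow$, the factors are the maximal connected sets of nodes of the same kind. For $\mathrm{fact}_\downarrow$, they are the maximal connected sets of nodes that have the same kind and the same proper descendants of the other kind.

**Pre-order.** This function has type $\mathsf T\Sigma\to\mathsf F_1\mathsf T(\Sigma+\{\circ,\bullet\})$, where $\circ$ is nullary and $\bullet$ is binary. A term whose nodes in pre-order are $x_1,\dots,x_n$ is mapped to the list
$$\bullet(e_1,\bullet(e_2,\dots\bullet(e_n,\circ)\dots)).$$
Here $e_j$ is the node $x_j$, with the children that are ports kept and the other children replaced by $\circ$. The fold gives every port its old number. The term $\square$ is left unchanged.

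**Monotone unfolding.** This function has type $\mathsf T\mathsf F_k(\Sigma^k)\to\mathsf F_k((\mathsf T\Sigma)^k)+\bot$. Each input node $x$, with label $(a_1,\dots,a_k)/f$, gives nodes $(x,1),\dots,(x,k)$ with labels $a_1,\dots,a_k$. If $f$ sends a port of $a_p$ to $(i,q)$, then we attach $(y,q)$ to that port of $(x,p)$, where $y$ is the $i$-th child of $x$. When $y$ is the $j$-th port of the input, $(y,q)$ is a port, and the output fold sends it to $(j,q)$. The *unfolding* consists of the $k$ terms that grow from $(\mathrm{root},1),\dots,(\mathrm{root},k)$. Unreachable nodes are dropped.

For fixed $x$ and $i$, the partial function $q\mapsto p$ above is the *twist* of port $i$. Monotone unfolding returns the unfolding if every twist is non-decreasing on its domain, and is undefined otherwise.

## 4. First-order relabellings

A *query* is a formula with one free variable. This section proves the following result.

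**Proposition 4.1.** *For any finitely many first-order queries, the function that adds their truth values to the label of each node is derivable.*

### 4.1 Basic derivations

The coproduct primes give definition by cases. They also let us compose functions of type $A\to B+\bot$, by passing $\bot$ along, so derivable tree-to-tree functions are closed under composition. If $\Sigma$ is finite and $h:\Sigma\to\mathsf T\Gamma$ preserves arities, then the *homomorphism* consisting of $\mathsf Th$ followed by flattening is derivable. We can also reorder and delete children.

**Lemma 4.2.** *Let $g:A\to\mathsf F_1\mathsf T\Gamma$ be derivable. The following function on trees over $A$ is derivable: replace each node with label $a$ by the term in $g(a)$, attach its children as the fold in $g(a)$ prescribes, and delete the unused children.*

*Proof.* Apply $\mathsf Tg$ and unfold with $k=1$, where all twists are monotone. Then remove the fold and flatten. ∎

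When $A$ is finite, every $g$ is prime, and we call this function a *linear homomorphism*.

A *cut* is a node with a special unary label $|$. The *blocks* of a tree over $\Sigma+\{|\}$ are its maximal connected sets of nodes with labels in $\Sigma$, viewed as terms.

**Lemma 4.3.** *If $g:\mathsf T\Sigma\to\mathsf F_1\mathsf T\Gamma$ or $g:\mathsf T\Sigma\to\mathsf T\Gamma$ is derivable, then so is the tree-to-tree function that applies $g$ to every block and erases the cuts.*

*Proof.* In the second case, add a fold using the unit. Apply $\mathrm{fact}_\uparrow$ and then Lemma 4.2 with $A=\mathsf T\Sigma+\mathsf T\{|\}$. On the first summand use $g$. On the second use the homomorphism $|\mapsto\square$, followed by the unit. ∎

For finite $\Sigma$, *inspection* is the function that tags every node of a term with three things: the label of the root, the label of the root's first child (if that is a node), and whether the node is itself the root. It is derivable as follows. Decompose the term, decompose its first subterm, and distribute. The summand now determines the two labels. In each summand, tag the remaining subterms by a homomorphism, and compose again using tagged letters.

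### 4.2 Temporal queries

The *temporal queries* are built from label tests and the predicates $\mathrm{child}_i$, using Boolean operations and three operators. At a node $x$:

- $\mathsf X_i\varphi$ says that the $i$-th child of $x$ exists and satisfies $\varphi$;
- $\varphi\,\mathsf S\,\psi$ says that some $y<x$ satisfies $\psi$, and all $z$ with $y<z<x$ satisfy $\varphi$;
- $\varphi\,\mathsf U\,\psi$ says that some $y\ge x$ satisfies $\psi$, and all $z$ with $x<z\le y$ satisfy $\varphi$.

**Lemma 4.4.** *Proposition 4.1 holds for temporal queries.*

*Proof.* We add the subformulas to the labels one at a time. It therefore suffices to treat a single operator whose arguments are sets of letters. Boolean operations are homomorphisms. In the other cases we insert cuts and auxiliary nodes by a homomorphism, apply Lemma 4.3, and remove the auxiliary nodes by a linear homomorphism. A *note* is an auxiliary unary node.

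*Case $\mathrm{child}_i$.* On every edge, insert a cut followed by a note that holds the child number. Inspect the blocks.

*Case $\varphi\,\mathsf S\,\psi$.* On every edge going down from a node that satisfies $\psi\vee\neg\varphi$, insert a cut followed by a note that says whether this node satisfies $\psi$. The query holds at $x$ exactly when the root of its block is a note saying yes. Inspect the blocks.

*Case $\mathsf X_i\varphi$.* We may assume $i=1$, by exchanging two children with a linear homomorphism and undoing this at the end. Above every node, insert a note that holds its label, followed by a cut. Each original node is now the root of a block, and its children are the notes of its former children. Inspect the blocks.

*Case $\varphi\,\mathsf U\,\psi$.* Put a cut above every node that violates $\varphi$. The query then asks whether $x$, or a descendant of $x$ in the same block, satisfies $\psi$. Give every original node $x$ a new leaf $\ell_x$ as its first child. Let the original nodes that satisfy $\psi$ be of one kind, and all other nodes be of the other kind. In each block, apply $\mathrm{fact}_\downarrow$, mark the root of each factor by inspection, and flatten. If $x$ violates $\psi$, then $\ell_x$ is marked exactly when $x$ has a descendant in its block that satisfies $\psi$. So the query is "$\psi$ holds or the first child is marked", which is covered by the previous case. ∎

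Proposition 4.1 now follows from the next lemma.

**Lemma 4.5.** *Every first-order query is equivalent to a temporal query.*

*Proof.* Call a finite-valued attribute of nodes temporal if each of its values is described by a temporal query. Such attributes can be treated as part of the labels, since temporal queries are closed under substitution. For $x\le y$, let $w(x,y)$ be the word of labels on the path from $x$ to $y$, both included. Let $L$ be a first-order word language.

*Step 1: the query "$w(\mathrm{root},x)\in L$" is temporal.* This is Theorem 2.2(3).

*Step 2: the query "$w(x,y)\in L$ for some $y\ge x$" is temporal.* Let $L$ be defined with quantifier rank $r$, and call the $r$-types of its words *accepting*. The *list* of a node $z$ consists of the $r$-types of $w(x,z)$, as $x$ goes from the root down to $z$, with only the first occurrence of each type kept. By Step 1, the list is a temporal attribute.

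The list of a child $z'$ of $z$ is obtained in three moves: extend every entry of the list of $z$ by the label of $z'$, append the type of $w(z',z')$, and remove repetitions. Hence entry number $j$ at $z$ becomes entry number $\pi_{z'}(j)$ at $z'$, where
$$\pi_{z'}(j)\le j.$$
The partial function $\pi_{z'}$ depends only on the label of $z'$ and the list of its parent, so it is a temporal attribute.

Let $G_j(z)$ say that entry $j$ at $z$ exists and becomes accepting along some downward path from $z$, possibly of length zero. Along such a path, the entry keeps the number $j$ until it is accepting or its number drops. Therefore $G_j$ is equivalent to
$$\big(\pi(j)=j\big)\ \mathsf U\ \Big(\text{entry $j$ is accepting}\ \vee\ \bigvee_{h<j}\bigvee_i\mathsf X_i\big(\pi(j)=h\ \text{and}\ G_h\big)\Big).$$
By induction on $j$, it is temporal. The query of Step 2 is $G_j(x)$, where $j$ is the position of the type of $w(x,x)$ in the list of $x$.

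*Step 3: reduction to paths.* View each subtree $t_x$ as an induced substructure of $t$. The *$r$-decoration* of a node consists of its label, its child number, and the $r$-types of the subtrees of its children. We claim:

(∗) For $x\le y$, the $r$-type of $(t_x,y)$ is determined by the $(r+1)$-type of the word of $r$-decorations on the path from $x$ to $y$.

Indeed, in the $r$-round game on two such trees, Duplicator answers moves on the path by her strategy for the words. Suppose Spoiler plays off the path, in the $i$-th subtree of a path node $p$. She lets the word strategy match $p$ with some $p'$, and answers in the $i$-th subtree of $p'$ by a strategy for these two subtrees, which have the same $r$-type. The spare round ensures that both paths end at $p,p'$, or both continue into children with the same number. So her answer is off the path too. The ancestor order between the different parts depends only on the order of the path nodes, so she wins. This proves (∗).

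We show by induction on $r$ that the $r$-type of $t_x$ is a temporal attribute of $x$. For $r=0$ this is trivial. If it holds for $r$, then the $r$-decoration is temporal. The $(r+1)$-type of $t_x$ is determined by the set of $r$-types of $(t_x,y)$ for $y\ge x$, and this set is temporal by (∗) and Step 2.

Finally, a query of quantifier rank $r$ depends only on the $r$-type of $(t,y)$. This type is temporal by Step 1 and (∗) with $x$ the root. ∎

## 5. Top-down transductions

**Definition 5.1.** Consider a first-order transduction $t\mapsto s$, possibly partial. An *anchoring* is a definable map $\rho$ from the nodes of $s$ to the nodes of $t$ whose fibres have bounded size. The transduction is *top-down* if it has an anchoring such that $u\le v$ implies $\rho(u)\le\rho(v)$.

The origin map is an anchoring, but there may be better ones. Given an anchoring, an edge of $s$ *crosses* a node $x$ of $t$ if exactly one of its endpoints is anchored in $t_x$.

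**Lemma 5.2.** *For every anchoring, the number of edges that cross a node is bounded.*

*Proof.* Name each output node $u$ by $(\rho(u),p)$, where $p$ is the position of $u$ in its fibre under the pre-order of $s$. Fix $i,p,q$, for which there are boundedly many choices. The relation "$(z,q)$ is the $i$-th child of $(y,p)$" between $y$ and $z$ is a partial injection. It is defined by a formula $\varphi(y,z)$, say of quantifier rank $r$.

Suppose that $z$ is outside $t_x$, and that $(t_x,y)$ and $(t_x,y')$ have the same $r$-type. Then $(t,y,z)$ and $(t,y',z)$ have the same $r$-type, because Duplicator can follow her strategy inside $t_x$ and copy moves outside. So $\varphi(y,z)$ implies $\varphi(y',z)$, and hence $y=y'$. Each $r$-type therefore accounts for at most one pair in $\varphi$ with $y$ inside $t_x$ and $z$ outside. The other orientation is symmetric. ∎

**Proposition 5.3.** *Every top-down transduction is derivable.*

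*Proof.* Let $\rho$ be an order-preserving anchoring. For an input node $x$, the output nodes anchored in $t_x$ form a set closed under descendants. Let $W_x$ be the list of its minimal elements, in the pre-order of $s$. Each of them is the root of $s$ or the lower end of an edge that crosses $x$. So these lists have length at most some constant $k\geq 1$.

For $v\in W_x$, let $r_v$ be the term formed by the nodes of $s_v$ that are anchored exactly at $x$. It is $\square$ if $\rho(v)\ne x$. These terms have bounded size, so they belong to a finite set $\Theta$ of terms over the output alphabet. We include a nullary output letter in $\Theta$. (If there is none, the transduction has empty domain.)

Each port of $r_v$ stands for a minimal node $w\ge v$ with $\rho(w)>x$. This $w$ belongs to $W_y$ for a unique child $y$ of $x$. Send the port to $(i,q)$, where $y$ is the $i$-th child of $x$ and $w$ is the $q$-th element of $W_y$. This assignment is injective, since the elements of $W_x$ are pairwise incomparable. Padding the tuple $(r_v)_{v\in W_x}$ with the nullary letter, we obtain an element
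$$g_x\in\mathsf F_k(\Theta^k)$$
with the same arity as $x$. Its twists send the position of $w$ in $W_y$ to the position of its ancestor in $W_x$. They are monotone, because subtrees of incomparable nodes are disjoint intervals of the pre-order.

There are finitely many possible values of $g_x$. The value is determined by the labels and relative positions of boundedly many nodes definable from $x$, so each value is described by a first-order query. By Proposition 4.1 and a function with finite domain, we can relabel each $x$ by $g_x$. (Combinations of truth values that never occur on the domain are sent to any element of the right arity.)

Now apply monotone unfolding. By induction from the leaves, for $p\le|W_x|$, the tree over $\Theta$ that grows from $(x,p)$ flattens to the subtree of $s$ at the $p$-th element of $W_x$. When $x$ is the root, $W_x$ consists of the root of $s$. So the first coordinate of the unfolding flattens to $s$.

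To extract it, remove the fold and compose the $k$ trees under a fresh $k$-ary letter. Then apply the linear homomorphism that replaces this letter by its first child and each letter of $\Theta$ by the term it denotes. ∎

## 6. Expressions

Fix an output alphabet $\Gamma$. *Expressions* are trees built from the following letters. Their values are terms over $\Gamma$ with at most one port.

- Each nullary $a\in\Gamma$, whose value is itself.
- For $a\in\Gamma$ of arity $n\ge1$ and $1\le i\le n$, a letter $a_i$ of arity $n-1$. The values of its arguments must be trees $s_1,\dots,s_{n-1}$, and its value is $a(s_1,\dots,s_{i-1},\square,s_i,\dots,s_{n-1})$.
- A binary letter $\odot$. The value of its left argument must have a port, into which the value of its right argument is plugged.

We show that expressions can be evaluated by a derivable function, and that every transduction can produce its output as an expression in a top-down way.

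### 6.1 Evaluation of expressions

**Lemma 6.1.** *Evaluation of expressions whose value is a tree is derivable.*

*Proof.* Let $s$ be the value. Call a node of the expression a *letter node* if its label is not $\odot$. The letter nodes correspond to the nodes of $s$.

Put a cut on every edge that goes down from a letter node. Each block is then a bracketed product $u_1\odot\dots\odot u_m$ of letter nodes. Plugging is associative, so in $s$ these nodes form a path that ends in a leaf, with $u_{j+1}$ in the hole of $u_j$.

Apply pre-order to every block, using Lemma 4.3, and call the resulting tree $t'$. In $t'$, each letter node $u$ is the left child of a $\bullet$-node $\beta(u)$. The nodes $\beta(u_1),\dots,\beta(u_m)$ lie on one branch, in this order. The lists for the arguments of a letter node hang below it, in their original order. It follows that
$$u\le v\text{ in }s\qquad\text{if and only if}\qquad\beta(u)\le\beta(v)\text{ in }t'.$$

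The labels of $s$ can be read from $t'$, and so can its child numbers. Indeed, let $v$ have parent $u$ in $s$, where $u$ has label $a_i$ in $t'$. If $v$ is not below $u$ in $t'$, then its child number is $i$. If it is in the $j$-th subtree of $u$ in $t'$, then its child number is $j$ for $j<i$, and $j+1$ otherwise.

Thus $t'\mapsto s$ is a top-down transduction, with anchoring $\beta$. It is derivable by Proposition 5.3. ∎

### 6.2 Producing an expression top-down

**Proposition 6.2.** *For every first-order transduction $t\mapsto s$, there is a top-down transduction that maps $t$ to an expression with value $s$.*

For example, reversal maps $a(b(c(\#)))$ to $c(b(a(\#)))$. The construction below yields the expression $(c_1\odot b_1)\odot(a_1\odot\#)$. Its left $\odot$ is anchored at the input node $b$, and the other two are anchored at the input root.

*Proof.* Let $o$ be the origin map. For a nonempty set $U$ of output nodes, let $\mu(U)$ be the meet in $t$ of their origins.

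**Paths.** Let $u$ be a node of $s$ that is not a leaf. As $v$ ranges over its children, the nodes $\mu(\{u\}\cup s_v)$ are all $\le o(u)$, so they are comparable. The *main child* of $u$ is the leftmost child for which this node is closest to the root. The others are *side children*.

The edges leading to main children are *main edges*. They partition the nodes of $s$ into *main paths*, each ending in a leaf. A *segment* is a nonempty connected part of a main path. For a segment $I$, let $S(I)$ consist of $I$ and the subtrees of all side children of its nodes. For a node $u$, and for a main edge $e$ from $u$ to $v$, put
$$\rho(u)=\mu(S(\{u\})),\qquad\rho(e)=\rho(u)\wedge\rho(v).$$
All of these notions are definable.

**Claim 1.** *The fibres of $\rho$ are bounded.*

In this claim, crossing refers to the anchoring $o$. Let $c$ be the bound from Lemma 5.2, and fix an input node $x$.

Consider a node $u$ with $\rho(u)=x$. Boundedly many such nodes have $o(u)=x$. Otherwise $o(u)$ lies in $t_y$ for some child $y$ of $x$, and some side child $v$ of $u$ has $\mu(\{u\}\cup s_v)=x$. By the choice of the main child $v'$, we have $\mu(\{u\}\cup s_{v'})\le x$. So both $s_v$ and $s_{v'}$ contain a node with origin outside $t_y$. The two paths from $u$ to these nodes each contain an edge that crosses $y$, and $u$ is the meet of the lower ends of these two edges. This leaves at most $c^2$ choices of $u$ for each $y$.

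Now consider a main edge $e$ from $u$ to $v$ with $\rho(e)=x$. By the previous paragraph, boundedly many such edges have $\rho(u)=x$ or $\rho(v)=x$. Otherwise $\rho(u)$ and $\rho(v)$ lie in the subtrees of different children of $x$. Then so do $o(u)$ and $o(v)$, and hence $e$ crosses a child of $x$. This proves the claim.

**The expression.** Order the main edges $e$ according to the position of $\rho(e)$ in the pre-order of $t$. Break ties by the pre-order of their upper ends in $s$. This linear order is definable. For a segment $I$, define an expression $E(I)$ by induction on the size of $S(I)$.

- If $I$ contains an edge, then its least edge $e$ splits it into an upper part $I_1$ and a lower part $I_2$. Put $E(I)=E(I_1)\odot E(I_2)$, and identify the root of this expression with $e$.
- If $I=\{u\}$, where $u$ has label $a$ and its main child has number $i$, put $E(I)=a_i(E(P_1),\dots,E(P_{n-1}))$. Here $P_1,\dots,P_{n-1}$ are the main paths that start at the side children of $u$, from left to right. If $u$ is a leaf, put $E(I)=a$. In both cases, identify the root with $u$.

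By induction, the value of $E(I)$ is the part of $s$ formed by $S(I)$, with a port in place of the main child of the last node of $I$, if there is one. So the expression $E$ associated to the main path of the root has value $s$.

The nodes of $E$ are the nodes and the main edges of $s$, each occurring once. We represent a main edge by an extra copy of its upper end. For a node $\nu$ of $E$, let $I_\nu$ be the segment whose expression is rooted at $\nu$, and write $S_\nu=S(I_\nu)$.

**Claim 2.** *The map $t\mapsto E$ is a first-order transduction, and $\nu\le\nu'$ holds in $E$ exactly when $S_\nu\supseteq S_{\nu'}$.*

We have $I_u=\{u\}$. Every segment met in the recursion is delimited by ends of its main path, or by edges smaller than all of its own edges. Hence $I_e$ is the largest segment that contains $e$ and no smaller edge. So $S_\nu$ is definable from $\nu$.

The sets associated to the children of $\nu$ are disjoint, nonempty, proper subsets of $S_\nu$. This gives the stated description of the ancestor order, which is therefore definable. The first child of an edge $e$ is the one whose set contains the upper end of $e$. The $j$-th child of a node $u$ is the one whose set contains the $j$-th side child of $u$. Finally, the labels are read from $s$. This proves the claim.

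**Claim 3.** *For every node $\nu$ of $E$, we have $\rho(\nu)=\mu(S_\nu)$.*

For nodes of $s$, this is the definition. For a main edge $e$, let $x=\mu(S_e)$, which is the meet of $\rho(u)$ over all $u\in I_e$. Every edge $e'$ of $I_e$ has $\rho(e')\ge x$. Suppose all these inequalities were strict. Then $\rho$ would send any two consecutive nodes of $I_e$ into the subtree of one child of $x$. It would therefore send all of $I_e$ into one such subtree, contradicting the definition of $x$. So some edge of $I_e$ is sent to $x$. Since $x$ comes first in the pre-order of $t_x$, the least edge $e$ is sent to $x$. This proves the claim.

By Claims 1 and 2, $\rho$ is an anchoring for the transduction $t\mapsto E$. By Claims 2 and 3 it preserves the ancestor order, because a larger set has a meet closer to the root. ∎

**Putting it together.** By Proposition 6.2, every first-order transduction is a top-down transduction followed by evaluation of an expression. The first function is derivable by Proposition 5.3, and the second by Lemma 6.1. This proves the left-to-right implication of Theorem 3.2. ∎

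## 7. Monadic second-order transductions

In [2] it is also shown, using a theorem of Colcombet [3], that monadic second-order transductions are derivable once monadic second-order relabellings are added as primes. Our proof gives this directly. Read "definable" in Sections 5 and 6 as definable in monadic second-order logic. The game argument in Lemma 5.2 is unchanged, and the new primes take the place of Proposition 4.1.

## Appendix A. Derivable functions are first-order transductions

We prove the right-to-left implication of Theorem 3.2. The plan is that of [2]. The induction hypothesis also keeps track of ports, which is what the liftings need.

### A.1 Datatypes as models

Each element of a datatype gets a model with a marked *root* and a marked, linearly ordered set of *ports*. Every occurrence of a constructor in the datatype uses fresh relation names.

- **Finite sets and $\bot$.** The model consists of the root and the ports. For a finite set, a predicate on the root names the element.
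- **Coproducts.** Take the model of the element, with a predicate on the root that names the summand.
- **Products.** Take the disjoint union of the two models, marked left and right, and add a new root. The ports are the left ports followed by the right ones.
- **Folds.** For $a/f$, take the model of $a$ and add a new root and new ports. Add relations $R_1,\dots,R_k$, where $R_q(p,j)$ means $f(p)=(j,q)$.
- **Terms.** Take the disjoint union of the models of the labels of all nodes, with an equivalence relation whose classes are these models. Add a new root, new ports, and a relation $\leadsto$. Here $p\leadsto z$ means that $p$ is the $i$-th port of the label of some node, and $z$ is in the $i$-th subtree of that node, either as an element of a label or as a port of the term.

In the model of a term, one can define the ancestor order, the node or port attached to a given port of a label, the left-to-right order of edges, and the pre-order. For trees over a finite alphabet, this model and the one from Section 2 are interpretable in each other.

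Call an arity-preserving function $f$ *first-order* if some interpretation maps the model of $a$ to the model of $f(a)$, for every $a$, in such a way that *the origin of the $i$-th output port is the $i$-th input port*. It suffices to prove the following.

**Proposition A.1.** *Every derivable function is first-order.*

### A.2 Proof of Proposition A.1

**Combinators.** First-order functions are closed under composition. For a lifting, run the given interpretation separately in each component, with quantifiers relativised to that component, and keep the elements added by the outer constructor. The relations of the outer constructor refer only to membership in components and to their roots and ports. By the condition on ports, they can be transported along the origin map.

**Syntactic primes.** A function with finite domain has finitely many inputs, each described by a sentence. Its output can be built from the input ports and boundedly many copies of the root.

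The following primes keep or drop definable components, and reassemble them in a fixed way: $\Sigma\to\bot$, the units, decompose, compose, fold removal, and the primes for products and coproducts. They need boundedly many new elements for roots and finite labels, which are copies of the input root, and new ports, which are copies of existing ports. For commutativity of the product, the outer ports are copies of the input ports in their old order, each linked to its original by $R_1$.

Flattening of folds composes the relations $R_q$. Flattening of terms keeps the inner labels and the outer root and ports. In its output, $p\leadsto z$ holds if it held inside one factor, or if $p$ leads inside its factor to a port of that factor which leads to $z$ in the outer term.

**Factorisations.** For both factorisations, it is definable whether the two ends of an edge are in the same factor. Two nodes are in the same factor if this holds for every edge on the path between them. The root of a factor is a copy of the root of its topmost label. Its ports are copies of the label ports through which edges leave it, ordered from left to right. The inner and outer relations $\leadsto$ are then defined from the old one.

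**Pre-order.** Each $\bullet$-node, with its two ports, is made from copies of the root of the corresponding label. Each $\circ$-node is a copy of the label port above it, except for the last one, which is a copy of the input root. The list structure is defined by the pre-order of the input. The ports of the list are copies of the input ports, ordered by the pre-order of their parents and then from left to right. The fold links each of them to its original.

**Monotone unfolding.** The twist of a port is definable from the relations $R_q$. Hence so is the test that all twists are monotone. Assume that this test succeeds.

The monotone partial functions on $\{1,\dots,k\}$ form a monoid, and this monoid is aperiodic. Indeed, a sequence $q,\tau(q),\tau^2(q),\dots$ is monotone as long as it is defined, so $\tau^k=\tau^{k+1}$. By Theorem 2.2, the composition of the twists along the path from $y$ up to an ancestor $x$ is therefore definable from $x$ and $y$. Here $y$ may be a node or a port.

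The label of $(x,p)$ is the $p$-th coordinate of the label of $x$, which is already present in the input model. The pair $(y,q)$ is a descendant of $(x,p)$ exactly when $x\le y$ and the composition of twists sends $q$ to $p$. This defines the reachable pairs and the output term to which each belongs. Together with the relations $R_q$, it also defines the port of $(x,p)$ that leads to a given proper descendant. This gives the relation $\leadsto$ and the left-to-right order in the output terms.

The ports of the output terms are the reachable pairs $(y,q)$ with $y$ an input port. They are made from $k$ copies of the input ports, and the output fold links each to $y$ by $R_q$.

All primes are thus first-order. This proves Proposition A.1 and completes the proof of Theorem 3.2. ∎
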